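\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Torelli Theorem for the Nearby Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the nearby fundamental group of a semistable degeneration of
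curves. We prove that the mixed Hodge structure (MHS) on the ring
$\Z\pi/J^4$, with its monodromy and polarization, determines the stable
limit curve and, up to signs, the leading terms of its smoothing
parameters. The MHS alone determines the curve up to finite ambiguity, as
Hain conjectured for $J^5$. The exponent $4$ is optimal. For plane curve
singularities no signs occur, and we obtain the fibers of Kaenders' period
mappings. On branches with $k$ Puiseux pairs they detect exactly $k-1$
moduli.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a family of curves degenerates, the limit mixed Hodge structure (MHS)
on its first cohomology knows the non-rational components of the limit
curve, but in general not the way they are put together. If the dual graph
is a tree, it knows nothing else. This happens for every irreducible plane
curve singularity, and it is a reason for passing from homology to the
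fundamental group.

For a smooth compact curve, Hain \cite{H1} and Pulte \cite{P} showed that
the MHS on the ring $\Z\pi_1/J^3$, where $J$ is the augmentation ideal,
determines the curve and, with at most two exceptional points, the base
point. For degenerating families Hain \cite{H2} constructed a limit MHS on
the fundamental group.

In 1998 Kaenders \cite{K} introduced the {\it nearby fundamental group}
$\pi$ of a semistable degeneration whose fibers may have boundary. He put a
MHS over $\Z$ on each $\Z\pi/J^s$ and so obtained period mappings for plane
curve singularities. For the family
\begin{equation}\label{family}
f_\lambda=(y^2-x^3)^2-4\lambda x^5y-\lambda^2x^7,\qquad\lambda\neq0,
\end{equation}
he showed that the period mapping is constant for $s=3$ but not for $s=4$.
He left a systematic study of the invariant open.

Hain \cite[5.4]{H3} later stated, without a published proof, that
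$\Z\pi/J^4$ determines the limit of a family of compact curves up to finite
ambiguity if the dual graph is a tree. He conjectured that $\Z\pi/J^5$ does
so for every stable degeneration. The combinatorial side has been studied
separately. Asada, Matsumoto and Oda \cite{AMO} and Betts and Dogra
\cite{BD} described the monodromy on $\pi$ in terms of the dual graph.
Caporaso and Viviani \cite{CV} and Cheng and Katz \cite{CK} treated Torelli
problems for metric graphs.

The question behind the present paper is therefore:
{\sf What exactly does the MHS on the nearby fundamental group remember of
a degeneration, and at which level $s$?}

There is an upper bound. At all levels the MHS depends only on the {\it
stable limit} $X=(C,x,\ell,q)$. This consists of the stable pointed curve
$(C,x)$ and, for each node $e$, the order $\ell_e$ and the leading
coefficient $q_e$ of its smoothing. We show that level $4$ reaches this
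bound, up to a sign question described below.

First, the ring $\Z\pi/J^4$ with its MHS, monodromy and polarization
determines $(C,x)$ and $\ell$ exactly, and each $q_e$ up to sign (Theorem
\ref{torelli}). There is no hypothesis on the dual graph or on the
components. The signs are also determined, unless $C$ has a
non-hyperelliptic component with only one special point at which the
harmonic volume is killed by $2$. We do not know whether such a pointed
curve exists, and so we cannot remove the signs in general.

Second, the MHS on $\Z\pi/J^4$ alone, without ring structure, monodromy or
polarization, determines $(C,x)$ up to finitely many possibilities (Theorem
\ref{finite}). This proves Hain's conjecture and lowers the exponent from
$5$ to $4$. Both theorems fail for $J^3$, and without the monodromy some
ambiguity does occur (see \ref{sharp}).

Third, the doubtful components never arise from a plane curve singularity.
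So the fibers of Kaenders' period mappings, at any level $s\ge4$, are
exactly those of the stable limit (Theorem \ref{plane}). For a branch, the
periods see the Puiseux characteristic and the normalized characteristic
coefficients, and nothing else (Theorem \ref{branch}). In the family
\eqref{family} they are a complete invariant for right-equivalence.

Sections \ref{S1} and \ref{S2} describe the MHS through its graded ring and
a class of derivations which we call {\it twists}. Both the monodromy and
the periods of weight $-2$ are expressed by twists, and Proposition
\ref{kernel} says that $J^4$ loses none of them. In Section \ref{S3} we
recover the dual graph, in Section \ref{S4} the curve. Section \ref{S5} is
about singularities. Two combinatorial proofs are placed in appendices to
Sections \ref{S2} and \ref{S3}; only their statements are used elsewhere.

\section{The Stable Limit}\label{S1}

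\subsection{The Setting}

Let $h:Z\to\Delta$ be a degeneration as in \cite[1.1]{K}. Thus $Z$ is a
smooth surface and the central fiber is a reduced divisor with normal
crossings. It consists of a compact curve $D^+$ and of $r$ disks
$D_0,\dots,D_{r-1}$, attached at points $p_0,\dots,p_{r-1}$. The other
fibers have genus $g$ and $r$ boundary components. We assume $2g-2+r>0$ and
fix a nonzero $\vec v\in T_0\Delta$. In the {\it open case} $r\ge1$ we also
fix a nonzero $\vec w\in T_{p_0}D_0$. In the {\it closed case} $r=0$ we fix
a smooth point $p_0\in D^+$.

At a double point, let $q$ be the element of the tensor product of the two
tangent lines which the Hessian of $h$ sends to $\vec v$. At $p_0$ write
$q=q_0\otimes\vec w$. The nearby fundamental group $\pi$ is made of loops
in $D^+$ whose two outgoing velocities have product $q$ at each crossing of
a double point. They are based at $q_0$, or at $p_0$ in the closed case.
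Let $T$ be the monodromy obtained by turning $\vec v$ once, and
$c_i\in\pi$ a positive loop around $p_i$. We compare two degenerations with
the same $r$, and mark the second by primes.

\begin{definition}
A {\it period isomorphism of level $s$} is a ring isomorphism
$\phi:\Z\pi/J^s\to\Z\pi'/J'^s$ such that
\begin{enumerate}
\item $\phi$ is an isomorphism of MHSs,
\item $\phi T=T'\phi$,
\item $\phi$ preserves the intersection form on $J/J^2$, and $\phi(c_i)$ is
conjugate to $c_i'$ by a unit for $1\le i<r$.
\end{enumerate}
\end{definition}

Condition (iii) is what we mean by respecting the polarization. In the
closed case it is automatic for $s\ge3$: the ring gives the intersection
form up to sign, and the Riemann inequalities or the Picard--Lefschetz
formula give the sign.

\subsection{Contracting the Central Fiber}

Mark the points $p_i$ on $D^+$ and give each double point the length $1$.
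The {\it special points} of a normalized component are its marked points
and the branches of nodes. Now contract the unstable rational components.
If such a component has two special points, the tangent lines there are
dual to each other; we then add the two lengths and multiply the two
tensors $q$. We keep no length and no vector at $p_i$ for $i\ge1$, nor at
$p_0$ in the closed case.

\begin{definition}
The result is the {\it stable limit} $X=(C,x,\ell,q)$. It is a stable curve
$C$ with marked points $x_i$, together with an integer $\ell_e>0$ and a
nonzero tensor $q_e$ at each node $e$. In the open case it includes an
integer $\ell_0$ and a nonzero vector $q_0\in T_{x_0}C$.
\end{definition}

If $\vec v=\partial_t$ and the stable model has the equation $zz'=t^{\ell}$
at $e$, then $\ell_e=\ell$ and $q_e=\partial_z\otimes\partial_{z'}$.

Let $\Gamma$ be the dual graph of $C$. For a vertex $v$ let $C_v$ be the
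normalized component, $g_v$ its genus, and $V_v=H_1(C_v,\Z)$. We identify
an oriented edge $e$ with the special point at which it starts; it ends at
$\bar e$. Choose a nonzero tangent vector $t_i$ at every special point,
with $t_e\otimes t_{\bar e}=q_e$ and, in the open case, $t_0=q_0$. For
special points $i,j$ on $C_v$ let $\Pi_{ij}$ be the free abelian group on
the classes of paths from $t_i$ to $t_j$ in $C_v$ minus its special points.
Its truncations carry the usual MHS, given by regularized iterated
integrals of logarithmic forms.

\begin{proposition}\label{kampen}
For each closed edge path starting at $x_0$, the composition map
$\Pi_{i_1j_1}\otimes\dots\otimes\Pi_{i_mj_m}\to\Z\pi/J^s$ is a morphism of
MHSs. Consequently an isomorphism $X\cong X'$ induces period isomorphisms
of all levels.
\end{proposition}

\pf Consider first the components of $D^+$. By \cite[3.2]{K}, an
$\varepsilon$-iterated integral along a composed path is a sum of products
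of two kinds of factors. The first are iterated integrals on components,
stopped at time $\varepsilon$ from the double points. The second are
iterated integrals over $[0,1]$ of polynomial forms $H(\xi,u)\,d\xi$, with
$u=2\log\varepsilon+O(\varepsilon)$. Each factor is a polynomial in
$\log\varepsilon$ up to $O(\sqrt\varepsilon)$. So the limit is obtained by
replacing each factor by its constant term. This is the regularized
integral for the first kind. For the second kind it is the constant
obtained by putting $u=0$. Forms on $D_0$ contribute zero.

Restriction to a component respects both filtrations. A form in $F^1$ has
$H(\xi,0)=0$, and every form contributes a nonnegative weight to an
iterated integral. Hence the dual of the composition map respects $F$ and
$W$.

Dropping a rational component with one special point amounts to filling a
puncture, which is a quotient of MHSs. On a rational component with two
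special points, the straight path between dual tangent vectors has
vanishing regularized periods. So the assertion passes from $D^+$ to $C$.
Finally, the images of the composition maps span $\Z\pi/J^s$. By strictness
they determine its MHS, and $T$ turns each $q_e$ exactly $\ell_e$ times.
\qed

\smallskip
In the closed case this MHS is the limit MHS of \cite{H2}; for its
compatibility with the decomposition into components see also \cite{H4}.

\subsection{Periods}

Let $M$ be a torsion-free $\Z$-MHS and $\Gr M$ its integral weight graded.
Deligne's splitting \cite[3.1]{PS} is an isomorphism
$\Theta:M_\C\to\Gr M_\C$ which is compatible with morphisms and tensor
products. Put $\Lambda=\Theta(M_\Z)$. An isomorphism $M\to M'$ is the same
as an isomorphism $\varphi:\Gr M\to\Gr M'$ of Hodge structures with
$\varphi\Lambda=\Lambda'$. We have
\[
\bar\Theta\,\Theta^{-1}=1+\delta+\cdots,
\]
where $\delta$ has type $(-1,-1)$. Here and below, dots stand for terms
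which lower the weight by at least $3$. For $m\in W_kM_\Z$ the component of
$\Theta(m)$ of weight $k-1$ is therefore real. It defines a map
$\nu:\Gr_kM\to\Gr_{k-1}M\otimes\R/\Z$. Both $\nu$ and $\delta$ commute with
morphisms and obey the Leibniz rule.

For the paths from $p$ to $p'$ on a curve, $\Gr_0$ has a canonical
generator $1_{pp'}$, and $\nu(1_{pp'})=\AJ(p'-p)$ is the Abel--Jacobi
image. Next let $\eta=\sum h_{jk}\,\omega_j\otimes\bar\omega_k$, with
$\omega_j$ holomorphic on the compact curve. Suppose that
$\sum h_{jk}\,\omega_j\wedge\bar\omega_k=\partial\bar\partial f$, where $f$
may have logarithmic singularities at the punctures. The homotopy
functionals $I=\int\eta+\partial f$ and $\int\eta-\bar\partial f$ lie in
$F^1$ and $\bar F^1$, and they differ by the constant $f(p')-f(p)$. So they
are the two lifts of the class $[I]$ given by the splitting and its
conjugate, and
\begin{equation}\label{delta}
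\langle\delta(1_{pp'}),[I]\rangle=f(p)-f(p').
\end{equation}
At a tangential end point $f$ takes its regularized value.

\section{Twists of the Graded Ring}\label{S2}

\subsection{Generators and Relations}

Put $\G=\Gr(\Z\pi/J^4)$, and write $J$ also for its augmentation ideal. We
use the decomposition of $\pi$ as a graph of groups, as in \cite{AMO,BD}.

The {\it atoms} at a vertex $v$ are the special points on $C_v$ and, if
$g_v>0$, the {\it genus atom} $v$. We write $i$ for the atom $x_i$. For a
special point $i$ let $\alpha_i$ be the class, of weight $-2$, of a small
positive loop minus $1$. Let $\alpha_v\in V_v\otimes V_v$ be the
intersection tensor, with the sign that makes \eqref{rel} hold. Then $\G$
is spanned by {\it words}: closed edge paths from $x_0$, with letters
$\alpha_i$ and $y\in V_v$ inserted at the vertices. Edges have weight $0$
and $V_v$ has weight $-1$. The relations are
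\begin{equation}\label{rel}
\sum_{i\text{ at }v}\alpha_i=0,\qquad e\bar e=1,\qquad
\alpha_e\,e=-e\,\alpha_{\bar e},
\end{equation}
and $\alpha_0=0$ in the closed case.

Indeed, choose a spanning tree and put its edges equal to $1$. After
eliminating with \eqref{rel}, the following {\it free generators} remain:
$\xi_e=e-1$ and $\alpha_e$ for the edges outside the tree, $\alpha_i$ for
$1\le i<r$, and bases of the $V_v$. They form a basis of
\[
H=J/J^2=B\oplus V\oplus A,\qquad B=H_1(\Gamma,\Z),\quad V=\bigoplus V_v,
\]
where the weights are $0,-1,-2$. In the open case $\pi$ is free, so $\G$ is
the truncated free ring on these generators. In the closed case there is
the one relation $\alpha_0=0$. Its leading term is the intersection tensor
$\theta\in H\otimes H$, up to sign, and $\theta$ generates the relations
of $\bigoplus J^n/J^{n+1}$ \cite{Lab}.

The intersection form identifies
$\bar A=A/\langle\alpha_1,\dots,\alpha_{r-1}\rangle$ with $B^*$. Here
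$\alpha_e$ becomes the functional $a_e$ which takes the coefficient of $e$
in a cycle.

\subsection{Twists}

Let $K$ be an abelian group. Let $\lambda=(\lambda_{ij})$ be a symmetric
matrix over $K$, indexed by the atoms, with $\lambda_{ij}=0$ for atoms at
different vertices. Put $u_i=\sum_j\lambda_{ij}\alpha_j$. The rules
\[
De=u_ee-eu_{\bar e},\qquad D\alpha_i=[u_i,\alpha_i],\qquad
Dy=[u_v,y]\quad(y\in V_v)
\]
respect \eqref{rel}. We call the derivation
$D_\lambda=D-\ad u_0:\G\to\G\otimes K$ a {\it twist}.

There is a more useful description. Think of $\alpha_i$ as sitting at the
atom $i$, of $y\in V_v$ as sitting at the atom $v$, and of an edge $e$ as
leading from the atom $e$ to the atom $\bar e$. A word starts and ends at
the atom $0$. In each gap of the word we pass from an atom $i$ to an atom
$j$ at the same vertex. Then $D_\lambda$ is the sum over all gaps of the
insertion of $u_j-u_i$.

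Let $P$ be the group of integer combinations $c=\sum c_i\,i$ of atoms with
sum zero at every vertex. We see that $D_\lambda$ depends only on the
bilinear form which $\lambda$ defines on $P$. We write $\alpha_i^2$ for the
form $(c,c')\mapsto c_ic_i'$.

\begin{lemma}\label{compare}
Let $X$ and $X'$ have the same dual graph and the same pointed components
of positive genus. On each rational component choose a coordinate in which
the special points $z_i$, $z_i'$ are finite. Move $(z_i,t_i)$ to
$(z_i',t_i')$ along a path, let $\iota:\pi\to\pi'$ be the resulting
isomorphism, and put
\[
\lambda_{ii}=\frac1{\tpi}\log\frac{t_i'}{t_i},\qquad
\lambda_{ik}=\frac1{\tpi}\log\frac{z_i'-z_k'}{z_i-z_k}.
\]
The first formula applies to all special points, the second to distinct
special points on one rational component, and the other entries are zero.
Then
\[
\Psi:=\Theta'\iota\,\Theta^{-1}=1+D_\lambda+\cdots.
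\]
\end{lemma}

\pf The map $\Psi$ is multiplicative, so we may check this on the
$\Pi_{ij}$. Changing the tangent vectors multiplies $\Theta(\gamma)$ by
$\exp(-\lambda_{ii}\alpha_i)$ on the left and by
$\exp(\lambda_{jj}\alpha_j)$ on the right. This settles the components of
positive genus. On a rational component $\Psi$ fixes $\alpha_i$ in
$\Gr\Pi_{ii}$, and
\[
\Theta(\gamma)=1_{ij}+\frac1{\tpi}\sum_k
\big(\log(z_j-z_k)-\log(z_i-z_k)\big)\alpha_k+\cdots,
\]
where $z_k-z_k$ is to be read as $dz(t_k)$. Hence
$\Psi(1_{ij})=1_{ij}+u_j-u_i+\cdots$. \qed

\smallskip
In particular $T-1$ induces on $\G$ the twist
\begin{equation}\label{N}
N=D_\lambda,\qquad\lambda=\ell_0\alpha_0^2+\sum_e\ell_e\alpha_e^2,
\end{equation}
with one term for each node, and $\ell_0=0$ in the closed case. The twists
of the single terms commute, since they come from disjoint Dehn twists.

Let $\bar\Gamma$ be obtained from $\Gamma$ by contracting all bridges. Its
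atoms are those of $\Gamma$ other than the ends of bridges; one vertex may
carry several genus atoms. The presentation \eqref{rel} holds for
$\bar\Gamma$ too. The group $\bar P$ of $\bar\Gamma$ is identified with the
subgroup of $P$ on which $c_e+c_{\bar e}=0$ for all bridges. By the
description with gaps, $D_\lambda$ is the twist of $\lambda|\bar P$.

The twists of the forms $\alpha_e^2-\alpha_{\bar e}^2$ vanish. So do those
of the forms $\alpha_i^2$ at the marked points, except for $i=0$ in the
open case. We call the $K$-linear combinations of these forms {\it
trivial}.

\begin{proposition}\label{kernel}
If $D_\lambda=0$ on $\G$, then $\lambda|\bar P$ is trivial.
\end{proposition}

The proof is in Appendix \ref{app2}. We shall mostly use the following
consequence.

\begin{corollary}\label{entries}
Suppose that $D_\lambda=0$ on $\G$.
\begin{enumerate}
\item Let $i,j,k,l$ be atoms at one vertex of $\Gamma$ such that $\{i,j\}$
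and $\{k,l\}$ have no special point in common. Then
$\lambda(i-j,k-l)=0$.
\item If $\lambda=\sum\lambda_{ii}\alpha_i^2$, summed over special points,
then $\lambda_{ee}+\lambda_{\bar e\bar e}=0$ for every edge, and
$\lambda_{00}=0$ in the open case.
\end{enumerate}
\end{corollary}

\pf By stability there is an atom of $\bar\Gamma$ beyond every bridge. So
$i-j$ extends to an element of $\bar P$: if $i$ or $j$ is the end of a
bridge, continue across bridges until such an atom is reached. In (i) the
two extensions share no special point, so every trivial form vanishes on
the pair.

In (ii) we subtract a trivial form and may assume $\lambda|\bar P=0$. Given
a special point $i$ at $v$, stability provides atoms $j,k\ne i$ at $v$ that
are distinct or both equal to $v$. Evaluate $\lambda$ on extensions of
$i-j$ and $i-k$. If $i$ is not the end of a bridge, we get
$\lambda_{ii}=0$. If $i=e$ is, we make the same kind of choice at $\bar e$
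and get $\lambda_{ee}+\lambda_{\bar e\bar e}=0$. \qed

\subsection{Appendix}\label{app2}

\noindent{\bf Proof of \ref{kernel}:} We work on $\bar\Gamma$ and in the
complete free ring, before truncating. Begin with the open case.

Orient the edges. Let $R$ be the free ring on variables $X_e$, one for {\it
every} edge, modulo the cube of the ideal $\n$ they generate. Define $\rho$
on edge paths by $\rho(e)=1+X_e$. Let $z'\in\bar P\otimes R$ satisfy
\begin{equation}\label{column}
z'_e+\rho(e)z'_{\bar e}=0\quad\text{for all }e.
\end{equation}
Then $\gamma\alpha_i\gamma'\mapsto\rho(\gamma)z_i'$ respects \eqref{rel}.
It defines a linear map on the span of the words with a single letter
$\alpha_i$. This span is a free bimodule over the ring of the $\xi_e$. A
basis consists of the free generators $\alpha_e$, $\alpha_i$, of length
$1$, and of the $\alpha_v$, of length $2$. So the map sends $J^k$ into
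$\n^{k-2}$, and into $\n^{k-1}$ if $z'$ vanishes at the genus atoms.

Let $\gamma$ be a path from the atom $0$ to an atom. Summing over its gaps
$i\to j$, with $\gamma_1$ the part of $\gamma$ before the gap, put
\[
U(\gamma)=\sum\gamma_1(u_j-u_i)\gamma_1^{-1},\qquad
z=z(\gamma)=\sum\rho(\gamma_1)(j-i).
\]
Our map sends $U(\gamma)$ to $\lambda(z,z')=\sum z_i\lambda_{ij}z'_j$. For
a loop, $U(\gamma)=D_\lambda(\gamma)\gamma^{-1}\in J^4$. Hence
\begin{equation}\label{loops}
\lambda(z,z')\in\n^2\otimes K,\quad\text{and}\quad\lambda(z,z')=0
\text{ if $z'$ vanishes at the genus atoms.}
\end{equation}
Next let $\gamma$ be the tree path to a genus atom or to a marked point
$k\ne0$. For a free generator $y$ sitting there,
$D_\lambda y=[U(\gamma),y]$. So $U(\gamma)$ is a polynomial in $y$ modulo
$J^3$. At a genus atom there are two such $y$, whence $U(\gamma)\in J^3$.
At a marked point $U(\gamma)$ is a multiple of $\alpha_k$ modulo $J^3$,
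which we remove by changing $\lambda$ by a multiple of $\alpha_k^2$. For
these paths we get $\lambda(z,z')\in\n\otimes K$.

Put $r_e(c)=c_e+c_{\bar e}$, and let $P_0\subset\bar P$ be the common
kernel of the $r_e$. Let $p_e\in\bar P$ be the sum of the $j-i$ along the
tree path to the atom $e$. The $p_e$ are dual to the $r_e$, so
$\bar P=P_0\oplus\bigoplus\Z p_e$. The group $P_0$ is spanned by the
constant terms of the $z(\gamma)$ just considered. By iteration, every
$c'\in P_0$ lifts to a solution $z'\in c'+\sum p_e\n$ of \eqref{column}.
Therefore $\lambda(P_0,P_0)=0$.

Now let $\gamma$ be a loop and $c$ the constant term of $z$. Since
$z_e\rho(e)+z_{\bar e}=0$,
\[
r_e(z)\equiv-c_eX_e,\qquad r_e(z')\equiv c'_eX_e\pmod{\n^2}.
\]
The coefficient of $X_e$ in \eqref{loops} gives
$c_e\,\lambda(p_e,c')=c_e'\,\lambda(c,p_e)$. As $e$ is not a bridge, we can
take $c_e=1$. Thus $\lambda(p_e,c')=\mu_ec'_e$ on $P_0$ for some
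$\mu_e\in K$. After subtracting
$\sum\mu_e(\alpha_e^2-\alpha_{\bar e}^2)$ we have
$\lambda(\bar P,P_0)=0$. If $c'$ also comes from a loop, \eqref{loops} now
reads
\[
\sum_{e,e'}c_e\,c'_{e'}\,\lambda(p_e,p_{e'})\,X_eX_{e'}=0.
\]
The variables do not commute, so all $\lambda(p_e,p_{e'})$ vanish and
$\lambda=0$.

In the closed case we work before imposing $\alpha_0=0$. The derivation
$D_\lambda$ kills $\alpha_0$ and maps the generators into
$(\alpha_0)+J^4$. Let $D_k$ be its part which raises the length by $k$.
Write tensors in a symplectic basis of $H$, which has at least four
elements. Let $b^*$ be the index with $\theta_{b^*b}=\pm1$.

First, $D_1y$ is a multiple of $\theta$ for $y\in H$, and $D_1\theta=0$.
This reads $\theta_{ab}w_c=w_a\theta_{bc}$, where the vector $w$ determines
$D_1$. Taking $a=b^*\neq c$ gives $D_1=0$. Next,
$D_2y=\theta\,E(y)+E'(y)\,\theta$ with linear maps $E,E'$, and
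$D_2\theta=0$. This reads
\[
\theta_{ab}\,p_{cd}+m_{ad}\,\theta_{bc}+p'_{ab}\,\theta_{cd}=0
\]
for $p=(E\otimes1)\theta$, $p'=(1\otimes E')\theta$ and some $m$. Take
$a=b^*$. Then $p_{cd}=\mu_a\theta_{cd}$ for all $c\ne a$, with
$\mu_a\in K$. So $\mu=\mu_a$ is independent of $a$, and $p=\mu\theta$.
Taking $c\ne b^*$ and $d=c^*$ gives $p'=-\mu\theta$. Hence
$D_2=\mu\ad\theta$. After changing $\lambda$ by a multiple of $\alpha_0^2$
we are in the open case. \qed

\section{The Dual Graph}\label{S3}

\subsection{Iterated Integrals on a Graph}

The lengths make $\bar\Gamma$ a metric graph, and
$Q=\sum\ell_ea_e^2$ is a scalar product on $B_\R$. For a path $\gamma$ from
the base point let $j(\gamma)\in B_\R$ be the orthogonal projection of the
chain $\gamma$ to the cycles. This gives the Abel--Jacobi map
$j:\bar\Gamma\to B_\R/B$. It is injective, because $\bar\Gamma$ has no
bridges \cite{BF}. Integration along loops defines a homomorphism
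\[
I:B\to B_\R^{\otimes2}/B^{\otimes2},\qquad
I(\gamma)=\int_\gamma j\otimes dj.
\]
These are the iterated integrals of Cheng and Katz \cite{CK}, who
conjectured that they determine the pointed graph. We need this as an
auxiliary step, in the following form, and prove it in Appendix \ref{app3}.

\begin{proposition}\label{graphs}
For two connected bridgeless pointed metric graphs, every isomorphism
$(B,Q,I)\cong(B',Q',I')$ is induced by a pointed isometry.
\end{proposition}

\subsection{The Graph is Determined by the Monodromy}

Let $\phi$ be a period isomorphism of level $4$ and $\varphi:\G\to\G'$ its
graded map. A principally polarized abelian variety has a unique
decomposition into indecomposable factors, and Jacobians are indecomposable
\cite{BL}. So $\varphi$ matches the nonzero summands $V_v$ of $V$ with
those of $V'$.

\begin{proposition}\label{dual}
There is an isomorphism $\Gamma\cong\Gamma'$ which preserves the lengths
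and the marked points and which, together with the maps $V_v\to V'_{v'}$,
induces $\varphi$. Moreover $\ell_0=\ell_0'$.
\end{proposition}

\pf {\it The graph without bridges.} By \eqref{N} the map
$N:B\to\bar A=B^*$ is $Q$. So $\varphi$ is an isometry on $B$. We use it to
identify $B'$ with $B$, and we use $Q$ to identify $\bar A_\R$ with $B_\R$.
Up to conjugation by $\exp(\ell_0\alpha_0)$, the map $\exp N$ replaces each
edge $e$ by $\exp(\ell_e\alpha_e)e$. Hence, for a loop $\gamma$, the image
of $\frac12N^2\gamma$ in $\bar A_\R^{\otimes2}$ is
$\int_\gamma j\otimes dj$. Elements of weight $0$ in $J^2$ are sent into
$B^{\otimes2}$. Therefore $I=I'$, and Proposition \ref{graphs} identifies
$\bar\Gamma$ with $\bar\Gamma'$ as pointed metric spaces.

{\it The atoms.} Let $y\in V_v$ be primitive, and let $\gamma$, $\gamma'$
be paths from the base point to $v$, $v'$. Modulo $J^3$ we have
$N(\gamma y\gamma^{-1})=[n(\gamma),y]$, where $n(\gamma)\in A$ has image
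$j(\gamma)$ in $\bar A_\R$. Also modulo $J^3$,
\[
\varphi(\gamma y\gamma^{-1})-\gamma'y\gamma'^{-1}\in B\otimes V+V\otimes B.
\]
Applying $N'$ gives $(j(\gamma)-j(\gamma'))\otimes y\in B\otimes V$. As $j$
is injective, $v$ and $v'$ lie at the same point of $\bar\Gamma$.

For a marked point $i\ge1$ we can choose $\gamma'$ such that
$\varphi(\gamma\alpha_i\gamma^{-1})\equiv\gamma'\alpha_i'\gamma'^{-1}$
modulo $J^3$. Then $\varphi n(\gamma)-n(\gamma')$ commutes with
$\alpha_i'$, so it is a multiple of $\alpha_i'$, and again
$j(\gamma)=j(\gamma')$. By stability, the vertices of $\bar\Gamma$ are the
points which have valence $\ne2$ or carry a marked point or a genus atom.
So $\bar\Gamma=\bar\Gamma'$ as graphs with atoms. This identifies $\G'$
with $\G$.

{\it The map $\varphi$ is now the identity.} Filter $\G_\Q$ by giving the
free generators $\alpha_1,\dots,\alpha_{r-1}$ the degree $2$ and the others
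the degree $1$. Then $\chi=\varphi-1$ raises the degree. Write
$N=N^\circ+E$ and $N'=N^\circ+E'$, where $N^\circ$ collects the terms of
\eqref{N} from the edges of $\bar\Gamma$. The classes of $\alpha_0$ and of
$\alpha_e$ for a bridge $e$ vanish in $\bar A$. So $E$ and $E'$ raise the
degree by at least $2$, and they commute with $N^\circ$. From
$\varphi N=N'\varphi$ we get
\[
[\chi,N^\circ]=E'-E+E'\chi-\chi E,\qquad
[[\chi,N^\circ],N^\circ]=E'[\chi,N^\circ]-[\chi,N^\circ]E.
\]
Suppose that $\chi$ has a nonzero leading part $\chi_k$, of degree
$k\ge1$. The first equation for $k=1$, and the second for $k\ge2$, show
that $(\ad N^\circ)^k\chi_k=0$ on the associated graded ring.

On that ring $N^\circ$ is the derivation given by the isomorphism
$Q:B_\Q\to\bar A_\Q$. It is the lowering operator of an action of
$\mathfrak{sl}_2$, whose diagonal element acts by weight plus degree. Since
$\chi_k$ has eigenvalue $k$, it cannot be killed by $(\ad N^\circ)^k$. So
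$\chi=0$ and $E=E'$. (For such a use of $\mathfrak{sl}_2$ compare
\cite{BD}.)

{\it The bridges.} Over a vertex $w$ of $\bar\Gamma$ lies a tree of bridges
of $\Gamma$, labelled by the atoms at $w$. Each bridge $e$ splits these
atoms into two parts, and $\alpha_e^2(i-k,i-k)$ is $1$ if $i,k$ are
separated and $0$ otherwise. By stability every vertex of valence $\le2$ in
the tree carries an atom, and no bridge splits off a single special point.

By Proposition \ref{kernel}, the forms of $E$ and $E'$ differ by a trivial
form. Move its terms to the side where they are positive. We obtain two
positive combinations of compatible splits which define the same distances
between the atoms at $w$. Buneman's theorem says that such a combination is
determined by these distances, and that a labelled tree as above is
determined by its splits \cite[3.1 and 7.1]{SS}. The terms of the trivial
form split off single special points, other than $x_0$ in the open case.
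Hence the bridges and their lengths agree, and $\ell_0=\ell_0'$. \qed

\subsection{Appendix}\label{app3}

\noindent{\bf Proof of \ref{graphs}:} Call the graphs $\Gamma$ and
$\Gamma'$, and identify their triples $(B,Q,I)$.

{\it Step 1: the edges.} This step recovers a result of \cite{CV} by means
of the conorms of \cite{CS}. Call a vector {\it minimal} if it is shortest
in its class $c\in B/2B$. The minimal vectors are the cycles with
coefficients $0,\pm1$, and their norm is
\[
L(c)=\tfrac12\sum_e\ell_e\big(1-(-1)^{a_e(c)}\big).
\]
By Fourier inversion, $Q$ determines the functionals $a_e$ modulo $2$ and
the total length belonging to each. The kernel of $a_e$ is spanned by the
minimal vectors on which $a_e$ is even. So $Q$ determines the $\pm a_e$
themselves. Group the edges into {\it classes} $S$ according to $\pm a_e$.
The classes of $\Gamma$ and $\Gamma'$ then correspond, with equal
functionals $a_S$ and total lengths $\ell_S$. Circuits correspond too,
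since they are the cycles of minimal support. As $\sum\ell_Sa_S^2$
determines the $\ell_S$ for all positive lengths, the $a_S^2$ are linearly
independent.

{\it Step 2: an operator.} Fix a class $S$ and put $a=a_S$ and
$B_0=\ker a$. Let $\eta\in B_\R$ be dual to $a$, and $\kappa=a(\eta)>0$.
The map $y=a\circ j:\Gamma\to\R/\Z$ has slope $a_e(\eta)$ on the edge $e$.
Cut $\Gamma$ at a point $p\in S$ of valence $2$. On the cut graph $y$ lifts
to a real function, harmonic except at the two new ends. Its values there
are $y(p)$ and $y(p)+1$, and all other values lie strictly between. The
flux through each level is $\kappa$, so $y$ pushes the measure
$\eta^2dx$ forward to $\kappa$ times Lebesgue measure. Define a
self-adjoint operator $Y$ on $B_\R$ by
\[
Q(Y\gamma,\gamma')=\sum_ea_e(\gamma)a_e(\gamma')\int_ey\,dx,
\qquad\text{that is,}\qquad Y\gamma=\int_\gamma y\,dj.
\]
Its spectrum lies in $\,]y(p),y(p)+1[\,$. It preserves $B_{0,\R}$, since
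$\int_\gamma y\,dy=0$ for $\gamma\in B_0$. Hence $\eta$ is an eigenvector,
with eigenvalue $y(p)+\frac12$. The continuous lift of $a\circ j$ along a
loop differs from $y$ by an integer, which jumps at the crossings of $p$.
Integration by parts gives
\begin{equation}\label{Y}
(a\otimes1)I(\gamma)\equiv Y\gamma-a(\gamma)\,j(p)\pmod B.
\end{equation}

{\it Step 3: comparison.} Do the same on $\Gamma'$ with any $p'\in S'$. By
\eqref{Y}, $E=Y-Y'$ is a self-adjoint endomorphism of the lattice $B_0$.
Its spectrum lies in an open interval of length $2$. For a suitable sign
and integer $n$, that of $E_1=\pm E+n$ lies in $\,]{-1},\frac32[\,$. There
the polynomial $t(t+1)(t-1)^2$ has absolute value less than $1$. An
integral self-adjoint operator of norm less than $1$ is zero, so $E_1$ is
an orthogonal projector. Thus $B_0=B_1\oplus B_2$ orthogonally, and $E$ is
an integer on each summand.

A minimal vector of $B_0$ is a sum of minimal vectors in $B_1$ and $B_2$,
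so these generate the summands. Also $L$ is additive on
$B_1/2\oplus B_2/2$, which means that minimal vectors of $B_1$ and $B_2$
have disjoint supports. Consider the {\it blocks} $\Sigma$ of
$\Gamma\setminus S$, where two edges lie in the same block if they lie on a
common circuit in $B_0$. Every edge outside $S$ lies on such a circuit.
Blocks are unions of classes, and correspond to the blocks of
$\Gamma'\setminus S'$. We have shown that $E$ multiplies the part of a
cycle in $\Sigma$ by an integer $n_\Sigma$. Therefore the form
\[
\sum_\Sigma\ \sum_{S_1\subset\Sigma}\Big(\int_{S_1}y\,dx
-\int_{S_1'}(y'+n_\Sigma)\,dx\Big)\,a_{S_1}^2
\]
vanishes on $B_0\times B$. So it is a multiple of $a^2$, and by linear
independence all its coefficients are zero.

The flow $\eta$ enters a block at one vertex and leaves it at one vertex.
So $y(\Sigma)$ is an interval of length $\kappa^{-1}\int_\Sigma\eta^2dx$.
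If this length is positive, the midpoint is the mean of $y$ for the measure
$\eta^2dx$. Otherwise $y$ is constant on $\Sigma$. As $\eta^2$ is constant
on classes, in both cases $y(\Sigma)=y'(\Sigma')+n_\Sigma$.

{\it Step 4: conclusion.} Modulo $\Z$, the value $y(p)$ lies in none of
these intervals, while $y'$ takes every value. So we can choose $p'$ anew,
outside all blocks, with $y'(p')=y(p)$. It is a point of $S'$ of valence
$2$. Now $E$ has norm less than $1$ on $B_0$ and kills $\eta$, so $Y=Y'$.
By \eqref{Y}, $j(p)=j'(p')$. By density and symmetry
$j(\Gamma)=j'(\Gamma')$. The homeomorphism $j'^{-1}j$ preserves the base
points and induces the identity on $B$. It is an isometry, since it
preserves $y$, which has slope $\pm\kappa$ on $S$ and $S'$. \qed

\section{The Torelli Theorem}\label{S4}

\subsection{The Base Point of a Compact Curve}

Let $Y$ be a compact curve of genus $g\ge2$. We write $\nu_p$ and
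$\delta_p$ for the invariants of $\Z\pi_1(Y,p)/J^4$. They are derivations
of the tensor ring of $H_1(Y)$ modulo $\theta$. The first is the pointed
harmonic volume of \cite{P}.

\begin{lemma}\label{center}
An element of positive degree in this ring, with coefficients in any
abelian group, is zero if it commutes with $H_1(Y)$.
\end{lemma}

\pf For a symplectic basis $a_i,b_i$, the words not containing $a_1b_1$
form a basis of the ring. Multiplication by $a_2$ or $b_2$ on either side
preserves this set of words. So the element is a polynomial in $a_2$ and
also one in $b_2$. \qed

\begin{lemma}\label{point}
Let $p\ne p'$. Then $\nu_p\ne\nu_{p'}$. If $Y$ is not hyperelliptic, then
also $\delta_p\ne\delta_{p'}$.
\end{lemma}

\pf The Leibniz rule gives
\begin{equation}\label{move}
\nu_p-\nu_{p'}=\ad\AJ(p'-p),\qquad
\delta_p-\delta_{p'}=\ad\delta(1_{pp'}).
\end{equation}
By Lemma \ref{center} we obtain the first assertion, which is due to Hain
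and Pulte. For the second we must show $\delta(1_{pp'})\ne0$. We integrate
over the theta divisor, as in Bost's formula for the Green function
\cite{Bo}.

Let $\omega_1,\dots,\omega_{g-1}$ be an orthonormal basis of the
holomorphic forms vanishing at $p$, and put $\rho_p=\sum|\omega_j|^2$. Let
$\mu_p$ be the probability measure on divisors $D=z_1+\dots+z_{g-1}$ which
is proportional to $|\det\omega_j(z_k)|^2$. Expanding the determinant gives
$\int u(D)\,d\mu_p=\int_Yu\rho_p$, where $u(D)=\sum u(z_k)$.

For general $D$ there is a form $\omega_D$, unique up to a factor, with
divisor $D+D^*$ and $D^*$ effective. The determinant is the pull-back of a
translation invariant form on $\operatorname{Pic}^{g-1}Y$. So the
involution $D\mapsto D^*$ preserves $\mu_p$. Moreover $\mu_p/\mu_{p'}$ is a
constant multiple of $|\omega_D(p)/\omega_D(p')|^2$.

Let $u$ be harmonic on $Y\setminus\{p,p'\}$, with the singularities
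$\log|z|^2$ at $p$ and $-\log|z|^2$ at $p'$. Green's formula gives
$u(\operatorname{div}F)=\log|F(p)/F(p')|^2$ for meromorphic functions $F$.
Hence $\log(\mu_p/\mu_{p'})=u(D)+u(D^*)+\text{const}$, and
\[
2\int_Yu\,(\rho_p-\rho_{p'})=
\int\log\frac{\mu_p}{\mu_{p'}}\,(d\mu_p-d\mu_{p'}).
\]
The integrand on the right is nonnegative. The canonical map is injective,
so $\mu_p\ne\mu_{p'}$ and the integral is positive. Now
$\rho_p-\rho_{p'}$ is a combination of forms $\omega\wedge\bar\omega'$ with
total integral zero, so it equals some $\partial\bar\partial f$. The left
side is a nonzero multiple of $f(p)-f(p')$, and \eqref{delta} finishes the
proof. \qed

\subsection{The Main Theorem}

Let $v$ be a vertex of $\Gamma$ with $g_v>0$. Choose a simple path $\gamma$
from $x_0$ to $v$, and let $i$ be the special point at which it arrives.

\begin{lemma}\label{read}
The invariants $\nu_i$ and $\delta_i$ of the compact pointed curve
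$(C_v,i)$, and the points $\AJ(k-i)$ for the other special points $k$ of
$C_v$, are obtained from $\nu$ and $\delta$ on $\G$ by integral linear maps.
These maps depend only on the graph and the lattices $V_v$.
\end{lemma}

\pf Project $\G$ to the graded ring of $C_v$ by sending the edges to $1$,
and all $\alpha_k$ and all other $V_{v'}$ to $0$. The contributions of
$\gamma$ to $\nu(\gamma y\gamma^{-1})$ and $\delta(\gamma y\gamma^{-1})$,
for $y\in V_v$, come from other components and disappear. There remain
$\nu_i(y)$ and $\delta_i(y)$.

For $k\ne i$ we choose a spanning tree containing $\gamma$ and a free
generator $z\notin V_v$ as follows. If $k$ is a marked point, take
$z=\alpha_k$. If $k$ is an edge but not a bridge, take a tree avoiding it
and $z=\xi_k$. If $k$ is a bridge, take a generator $\xi_e$, $\alpha_l$ at
a marked point, or $y'\in V_{v'}$ beyond it. In each case the tree path to
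$z$ crosses $C_v$ once, from $i$ to $k$. By the Leibniz rule the component
of $\nu(z)$ in $V_v\,z$ is $\AJ(k-i)\,z$. \qed

\begin{definition}
A component $C_v$ is {\it exceptional} if it is non-hyperelliptic of genus
at least $3$, has exactly one special point $p$, and $2\nu_p=0$.
\end{definition}

\begin{theorem}\label{torelli}
Suppose that two degenerations admit a period isomorphism of level $4$.
Then there is an isomorphism $(C,x)\cong(C',x')$ which preserves all
lengths and takes each $q_e$ to $\pm q_e'$, and $q_0$ to $\pm q_0'$. If $C$
has no exceptional component, then $X\cong X'$.
\end{theorem}

\pf Identify the graphs by Proposition \ref{dual}.

{\it Components of positive genus.} By the classical Torelli theorem we can
identify $C_v'$ with $C_v$ in such a way that $\varphi$ acts on $V_v$ by a
sign $\epsilon_v$. If $C_v$ is elliptic or hyperelliptic we arrange that
$\epsilon_v=1$. Lemma \ref{read} gives
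\[
\nu_{i'}=\epsilon_v\nu_i,\qquad\delta_{i'}=\delta_i,\qquad
k'-i'\sim\epsilon_v(k-i).
\]
Let $\epsilon_v=1$. Then $i=i'$, by Lemma \ref{point} if $g_v\ge2$ and
after a translation if $g_v=1$. Hence $k=k'$ for all $k$. Let
$\epsilon_v=-1$. Then $i=i'$ by the second part of Lemma \ref{point}. A
further special point would give $k+k'\sim2i$, which is impossible on a
non-hyperelliptic curve. So $C_v$ is exceptional. In all cases the pointed
components agree.

{\it Rational components.} Now Lemma \ref{compare} applies, and
$\Psi\Lambda=\Lambda'=\varphi\Lambda$. The map $\varphi$ is the involution
given by the signs $\epsilon_v$, and it commutes with twists. Thus
$(\varphi\Psi)^2=1+2D_\lambda+\cdots$ preserves $\Lambda$, which implies
that $2D_\lambda$ is integral on $\G$. So $D_\lambda$ vanishes with
coefficients in $K=\C/\frac12\Z$. By Corollary \ref{entries} (i), every
cross-ratio of special points on a rational component is preserved up to
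sign. With $c$ also $1-c$ is a cross-ratio. The equations $c'=\pm c$ and
$1-c'=\pm(1-c)$ force $c'=c$. Hence $(C,x)\cong(C',x')$.

{\it Smoothing parameters.} Repeat the last argument with $z_i'=z_i$. Then
$\lambda$ is diagonal, and Corollary \ref{entries} (ii) gives
$q_e'=\pm q_e$ and $q_0'=\pm q_0$. Without exceptional components we have
$\varphi=1$. Then $\Psi$ itself preserves $\Lambda$, we may take $K=\C/\Z$,
and $q'=q$. \qed

\subsection{Hain's Conjecture}

We now forget everything except the MHS. One more computation is needed.
For an elliptic curve $\C/\Omega$ with Weierstrass function $\sigma$, let
$G(z)$ be $\log|\sigma(z)|^2$ minus the real quadratic form which makes it
periodic.

\begin{lemma}\label{elliptic}
Let $C_v=\C/\Omega$, with special points $z_1,\dots,z_m$ and
$t_i=\partial_z$. On the $\Pi_{ij}$ the map $\delta$ is a twist, with
$u_v=0$ and $\lambda_{ik}=c-G(z_i-z_k)/\tpi$ for $i\ne k$. The constant $c$
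depends only on $\Omega$.
\end{lemma}

\pf The graded ring is free on $y,\bar y,\alpha_1,\dots,\alpha_{m-1}$,
where $y$ has type $(-1,0)$. The coproduct is a morphism of MHSs. So
$\delta$ sends $y$, $\bar y$ and $1_{ij}$ to Lie elements. Comparing types,
we find on $\Pi_{ii}$ that $\delta y=-[u_i+w,y]$ and
$\delta\bar y=-[u_i,\bar y]$, and that $\delta(1_{ij})=u_j-u_i$. Here $u_i$
and $w$ are combinations of $\alpha_1,\dots,\alpha_m$, and $w$ is
independent of $i$. As $\delta\alpha_i=0$ on $\Pi_{ii}$, relation
\eqref{rel} shows that $\sum[u_i,\alpha_i]$ is a nonzero constant times
$[[w,y],\bar y]$. The words $y\alpha_k\bar y$ do not occur in the former,
so $w$ is a multiple of $[y,\bar y]$. Putting
$\alpha_1=\dots=\alpha_{m-1}=0$ gives $w=0$.

Write $u_i=\sum\lambda_{ik}\alpha_k$. The equation
$\sum[u_i,\alpha_i]=0$ says that $\lambda$ is symmetric. Formula
\eqref{delta} with $f=G(z-z_k)$ gives
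$\tpi(\lambda_{ik}-\lambda_{kk})=-G(z_i-z_k)$. Finally $\lambda_{kk}$ can
be computed after filling the other punctures. \qed

\begin{theorem}\label{finite}
Let $M$ be a $\Z$-MHS and $s\ge4$. Up to isomorphism, only finitely many
pointed curves $(C,x)$ occur in the stable limits of degenerations for
which $\Z\pi/J^s$ is isomorphic to $M$ as a MHS.
\end{theorem}

\pf We use four known results.
\begin{enumerate}
\item An abelian variety has finitely many principal polarizations up to
automorphisms \cite{NN}.
\item A curve of genus $\ge2$ meets a finitely generated subgroup of its
Jacobian in a finite set \cite{F}.
\item An affine curve of genus $1$, or with at least three points at
infinity, has finitely many points with coordinates in a given finitely
generated subring of $\C$ \cite{Lang}.
\item The values of $\sigma$ on a finitely generated subgroup of $\C$ lie
in a finitely generated ring. This follows from the Laurent property of
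elliptic nets \cite[Sections 2--4]{St}, if no nontrivial combination of the
generators with coefficients $0,\pm1,\pm2$ is a period. In general, replace
the generators $w_j$, $j\ge1$, by $w$ and the $w_j+5^jw$, for a generic $w$.
\end{enumerate}

Suppose that there are infinitely many stable limits $X_n$ as in the
theorem, with distinct pointed curves. The rank of $M$ bounds $g$ and $r$.
The Hodge structure $\Gr_{-1}M$ is a sum of copies of $V$. By (i) and the
classical Torelli theorem, we may pass to a subsequence in which $\Gamma$
and the unpointed $C_v$ are constant. Then so is $\G$, and we fix an
integral basis. Each $\Z\pi_n/J^4$ is a quotient of $M$. Hence the
coordinates of $\Lambda_n$ and the entries of $\nu_n$ and $\delta_n$ lie in
a finitely generated group $R\subset\C$ independent of $n$.

By Lemma \ref{read}, the differences of the special points on $C_v$ lie in
a fixed finitely generated subgroup of its Jacobian. For $g_v\ge2$ the same
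holds for $\AJ(i_n-i_1)$, by \eqref{move} and Lemma \ref{center}. By (ii)
we may assume that the special points on these components are constant.

By Lemma \ref{elliptic} and the proof of Lemma \ref{compare},
$\delta_n-\delta_1$ is now a twist; changes of tangent vectors affect only
its diagonal entries. It vanishes with coefficients in $\C/R$. Let
$z_n\in\C$ represent the difference of two given special points $i,k$ on an
elliptic component. Corollary \ref{entries} (i), applied to $i-v$ and
$k-v$, shows that the $G(z_n)$ lie in a finitely generated group. So do the
$z_n$. Hence the numbers $\sigma(z_n)\overline{\sigma(z_n)}$ lie in a
finitely generated subgroup of $\C^*$. By (iv), all $\sigma(z_n)$ are units
in one finitely generated ring. For a fixed $w\notin\Omega$ we have
\[
\wp(z)=\wp(w)-\frac{\sigma(z+w)\sigma(z-w)}{\sigma(z)^2\sigma(w)^2},\qquad
\wp'(z)=-\frac{\sigma(2z)}{\sigma(z)^4}.
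\]
By (iv) again, the points $(\wp(z_n),\wp'(z_n))$ have coordinates in a
finitely generated ring. By (iii) we may assume that the pointed elliptic
components are constant.

Finally apply Lemma \ref{compare} to $X_1$ and $X_n$. Since
$\Psi\Lambda_1=\Lambda_n$, the twist $D_\lambda$ has entries in $R$. By
Corollary \ref{entries} (i), all cross-ratios $c$ and $1-c$ on the rational
components lie in a fixed finitely generated subgroup of $\C^*$. By (iii)
they take finitely many values. This is a contradiction. \qed

\subsection{Two Examples}\label{sharp}

The first shows that the exponent $4$ is optimal in both theorems. Let $C$
be a line carrying $x_0$ and four fixed elliptic tails. All $\alpha_i$ lie
in $J^2$. So the paths on the line, and changes of tangent vectors,
conjugate the loops of the tails by elements of $1+J^2$. Modulo $J^3$ we
find $T=1$, and $\Lambda$ does not depend on the positions of the tails.

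The second shows that $T$ cannot be omitted from Theorem \ref{torelli}, and
that the ambiguity in Theorem \ref{finite} occurs, even for $s=5$. Take
three distinct elliptic curves $E_1,E_2,E_3$ with fixed tangent vectors at
the origin. Take two lines with the vectors $\partial_z$ at $0,1$ and
$\partial_{1/z}$ at $\infty$. Put $x_0=\infty$ on the first line. The
second line is attached to the first by its point $\infty$. Attach to the
points $(1,0)$ of the two lines
\begin{align*}
\text{for }X:&\quad(\text{second line},E_3)\text{ and }(E_1,E_2),\\
\text{for }X':&\quad(E_1,\text{second line})\text{ and }(E_2,E_3).
\end{align*}
Let $\theta_i\in J^2$ be the class of the loop around the point where $E_i$
is attached. In both cases $\Theta$ sends the evident paths to the three
tails to $1$, $1+\frac12\theta_1$ and $1+\frac12(\theta_1+\theta_2)$ modulo
$J^4$. So $\Lambda=\Lambda'$ modulo $J^5$, although the pointed curves are
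not isomorphic.

\section{Plane Curve Singularities}\label{S5}

Let $f:(\C^2,0)\to(\C,0)$ be reduced, with Milnor number at least $2$. As
in \cite[5.1]{K}, let $d$ be the least common multiple of the
multiplicities in the minimal embedded resolution. Let $h:Z\to\Delta$ be
the semistable reduction of $f=t^d$, and $\vec v=\partial_t$. The disks are
the normalized branches, so $\vec w$ is a tangent vector to one of them.
Denote the stable limit by $X(f,\vec w)$.

\subsection{Semistable Reduction of a Branch}

Let $f$ be irreducible, with Puiseux characteristic
$(n;\beta_1,\dots,\beta_k)$. Choose coordinates in which it has a
parametrization
\[
x=\tau^n,\qquad y=y(\tau)=\sum_{j\ge\beta_1}a_j\tau^j,\qquad
a_{\beta_1}=1,\qquad\partial_\tau=\vec w.
\]
Let $\kappa$ be the coefficient of $y^n$ in $f$, and put $b_i=a_{\beta_i}$.
We call $(\kappa,b_2,\dots,b_k)\in(\C^*)^k$ the {\it characteristic
coefficients} of $(f,\vec w)$.

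As usual let $e_i=\gcd(n,\beta_1,\dots,\beta_i)$, $n_i=e_{i-1}/e_i$,
$\bar\beta_1=\beta_1$ and
$\bar\beta_{i+1}=n_i\bar\beta_i+\beta_{i+1}-\beta_i$. Then
$m_i=\bar\beta_i/e_i$ is prime to $n_i$ and larger than $n_i$. The numbers
$n_i\bar\beta_i$ are multiplicities in the resolution, so they divide $d$
\cite{W}. Put
\begin{equation}\label{Bi}
B_1=1,\qquad B_{i+1}=n_iB_i^{n_i}\,b_{i+1}/b_i.
\end{equation}
For $c\ne0$ let $C_i(c)$ be the smooth completion of the curve
\[
u^{n_i}-B_i^{n_i}s^{m_i}=c.
\]
At its one point at infinity let $z$ be the parameter with $s=z^{-n_i}$ and
$u\sim B_iz^{-m_i}$. Define $X_i(c)$, with the vector $\partial_z$ at
infinity, by recursion. Let $X_1(c)=C_1(c)$. For $i>1$ attach a copy of
$X_{i-1}(c')$ by its point at infinity to each point $(s,u)=(0,c')$ of
$C_i(c)$, with $q=\partial_s\otimes\partial_z$.

The shape of the following limit is classical \cite{W}. We need its
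parameters $q$.

\begin{proposition}\label{model}
$X(f,\vec w)\cong X_k(1/\kappa)$, with lengths that depend only on the
Puiseux characteristic.
\end{proposition}

\pf Put $\beta_{k+1}=\bar\beta_{k+1}=\infty$. Define monomials by
$M_1=1$ and $M_{i+1}=n_iM_i^{n_i}(b_i\tau^{\beta_i})^{n_i-1}$. Then
$M_ib_i\tau^{\beta_i}=B_i\tau^{\bar\beta_i}$. For $1\le i\le k+1$ let
\[
s_i=\tau^{e_{i-1}},\qquad y_i=y-\sum_{j<\beta_i}a_j\tau^j,\qquad
u_i=M_iy_i.
\]
For $i>1$ we use $(s_i,u_i)$ as a chart on the region
$|y_i|\ll|\tau|^{\beta_{i-1}}$. It is injective, because distinct
conjugates of the truncated series differ in an order $\le\beta_{i-1}$. Up
to a unit with value $\kappa$ at the origin, $f$ is the product of the
$y-y(\zeta\tau)$ with $\zeta^n=1$. On this region, the factors with
$\zeta^{e_{i-1}}\ne1$ have a product asymptotic to $M_i^{e_{i-1}}$. Hence
\begin{equation}\label{asymptotic}
f\sim\kappa\prod_{\zeta^{e_{i-1}}=1}
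\Big(u_i-\zeta^{\beta_i}B_i\tau^{\bar\beta_i}\big(1+O(\tau)\big)\Big),
\end{equation}
which for $i=k+1$ means $f\sim\kappa u_{k+1}$.

For $i\le k$ substitute $s_i=t^{d/\bar\beta_i}s$ and
$u_i=t^{d/e_{i-1}}u$. As $t\to0$ the fiber $f=t^d$ converges to
$\kappa(u^{n_i}-B_i^{n_i}s^{m_i})^{e_i}=1$, on compact sets which avoid
$s=0$ if $i>1$. This is the union of the $C_i(c)$ with $\kappa c^{e_i}=1$.

Between two such scales we have
$|t|^{d/(n_i\bar\beta_i)}\ll|s_{i+1}|\ll|t|^{d/\bar\beta_{i+1}}$. There
\eqref{asymptotic} and Rouch\'e's theorem give $e_i$ annuli with coordinate
$s_{i+1}$, on which $u_{i+1}\sim ct^{d/e_i}$. At the inner end
$u_{i+1}\sim u_i^{n_i}-B_i^{n_i}s_i^{m_i}$, so the annulus joins $C_i(c)$
at infinity, with $z=t^{d/(n_i\bar\beta_i)}/s_{i+1}$. At the outer end it
joins $C_{i+1}(c^{n_{i+1}})$ at $(0,c)$. For $i=k$ it joins the disk
instead, with $s=\tau$. On the annulus
\[
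sz=t^{\ell},\qquad\ell=d/(n_i\bar\beta_i)-d/\bar\beta_{i+1}.
\]
These pieces form an open and closed subset of the Milnor fiber, which is
connected. So they describe the whole stable model. \qed

\subsection{There are no Exceptional Components}

\begin{lemma}\label{fermat}
Let $a,b\ge3$ be coprime, and let $p$ be the point at infinity of the curve
$u^a=1+s^b$. Then $2\nu_p\ne0$.
\end{lemma}

\pf Let $\zeta$ and $\zeta'$ be the automorphisms which multiply $u$ and
$s$ by primitive roots of unity of order $a$ and $b$, respectively. Let
$p_1,\dots,p_b$ be the points with $u=0$, where $\zeta'p_1=p_2$. Lift
disjoint rays of the $s$-line to paths $\gamma_i$ from $p$ to $p_i$. Let
$v_i\in V_\R$ be the component of $\Theta(\gamma_i)$ of weight $-1$, where
$V$ is the first homology. The translates of the $\gamma_i$ under $\zeta$
cut the curve into $a$ disks. This cell decomposition shows that $V$ is
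free over $\Z[\zeta]/(1+\zeta+\dots+\zeta^{a-1})$, with basis
$(1-\zeta)v_i$, $i<b$.

Let $\Phi$ be an integral $\zeta$-invariant bilinear form on $V$ with
$\Phi(\theta)=0$. Apply it to the component of weight $-2$ of
$\Theta(\gamma_1)\Theta(\zeta\gamma_1)^{-1}$. The terms of weight $-2$ of
the two factors cancel, so
\begin{equation}\label{value}
\Phi\big(\nu_p((1-\zeta)v_1)\big)\equiv
-\Phi\big((1-\zeta)v_1,\zeta v_1\big)\pmod\Z.
\end{equation}
Let $\zeta$ act by cyclic shift on the lattice $L\subset\Z^a$ of vectors
with sum zero. Its dual is $(1-\zeta)^{-1}L$ and contains
$\varpi=(1,0,\dots,0)-\frac1a(1,\dots,1)$. Since $b\ge3$, there is an
equivariant map $\chi:V\to L$ with $\chi v_1=\varpi$ and $\chi v_2=0$. Put
\[
\Phi_0(y,y')=\langle(1-\zeta)^{-1}\chi y,\chi y'\rangle,\qquad
\Phi=\Phi_0-\zeta'^*\Phi_0.
\]
Then $\Phi(\theta)=0$. As $\zeta'v_1-v_2\in V$, the second term of $\Phi$
contributes an integer to \eqref{value}. The first contributes
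$-\langle\varpi,\zeta\varpi\rangle=1/a$, and $2/a\notin\Z$. \qed

\begin{proposition}\label{none}
For any reduced $f$, no component of $X(f,\vec w)$ is exceptional.
\end{proposition}

\pf Let $C_v$ have positive genus and only one special point. It is a
cyclic cover of a curve $E$ of the resolution, namely a component of the
locus in the normal bundle of $E$ where the initial form of $f$ equals $1$.
So $E$ meets the rest of the total transform in at least three points. Call
such a point {\it live} if the part attached there contains a branch of the
strict transform. A chain of curves from a live point to that branch lifts
to a chain from $C_v$ to a disk. So there is a special point over every
live point, and exactly one point $o$ is live.

Let $Y$ be the surface obtained by only those blow-ups which are needed to
create $E$. On $Y$ the curve $E$ meets at most two other exceptional
curves. Every further one of our points lies on the strict transform and is
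live. So there are two such curves, and on $Y$ the strict transform of $f$
meets the exceptional divisor only at $o$, say with intersection number
$l$. Let $f_1$ be a branch whose strict transform is smooth and transverse
to $E$ at $o$. Then $Y$ is the minimal embedded resolution of $f_1$. As the
intersection matrix is nondegenerate, $f/f_1^l$ has order zero along all
exceptional curves. It has no zero or pole on $E\setminus\{o\}$, so it is
constant there.

Thus $C_v$ with its special point is the top component for $f_1$ with its
point at infinity. By Proposition \ref{model} it is a curve $u^a=1+s^b$
with coprime $a,b\ge2$. If $a$ or $b$ is $2$, it is elliptic or
hyperelliptic. Otherwise Lemma \ref{fermat} applies. \qed

\subsection{The Fibers of the Period Mapping}

Proposition \ref{kampen}, Theorem \ref{torelli} and Proposition \ref{none}
together give the following.

\begin{theorem}\label{plane}
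For two reduced plane curve singularities with Milnor number at least $2$,
with the same number of branches, numbered, and with base vectors, the
following are equivalent:
\begin{enumerate}
\item there is a period isomorphism of level $4$,
\item there are period isomorphisms of all levels,
\item $X(f,\vec w)\cong X(f',\vec w')$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{branch}
For irreducible $f$ and $f'$ these conditions hold if and only if
$(f,\vec w)$ and $(f',\vec w')$ have the same Puiseux characteristic and
the same characteristic coefficients $(\kappa,b_2,\dots,b_k)$.
\end{theorem}

\pf One direction is Proposition \ref{model}. Conversely, consider an
isomorphism $C_i(c)\to C'_{i'}(c')$ which preserves the point at infinity
and $\partial_z$. The semigroup of pole orders there is generated by $n_i$
and $m_i$, so these numbers agree. By induction from the top, $k=k'$ and
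the Puiseux characteristics agree.

Comparing poles, we see that $s'=s+c_1$ and $u'/B_i'=u/B_i+F(s)$ for a
constant $c_1$ and a polynomial $F$. Substitution in the equations gives
$F=0$, $c_1=0$ and
\[
c/B_i^{n_i}=c'/B_i'^{\,n_i}.
\]
So the isomorphism preserves $\partial_s$ and sends $(0,u)$ to
$(0,uB_i'/B_i)$. Since $q$ is preserved, the same argument applies to the
curves attached at these points. It shows that $B_i/B_{i-1}^{n_{i-1}}$ is
the same for $f$ and $f'$. By \eqref{Bi} we get $b_i=b_i'$ and $B_i=B_i'$
for all $i$. The top component then gives $\kappa=\kappa'$. \qed

\smallskip
Kaenders' invariant $\mathfrak P^{s-1}(f)$ is the sum of the duals of
$J/J^s$ over finitely many $\vec v$ and $\vec w$. The different $\vec v$
are permuted by deck transformations, which fix the disks pointwise.
Rescaling $\vec w$ acts on $(\kappa,b_2,\dots,b_k)$ with the weights
\[
(n\beta_1,\ \beta_2-\beta_1,\ \dots,\ \beta_k-\beta_1).
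\]
His vectors $\vec w$ are those for which $f(\tau^n,0)$ has leading
coefficient $1$, and this coefficient is $\kappa$ times a sign depending
only on $n$ and $\beta_1$. Compare the summands by period isomorphisms.
Then, for a given Puiseux characteristic and every $s\ge4$, the invariant
is equivalent to the class of the characteristic coefficients in the
$(k-1)$-dimensional torus $(\C^*)^k/\C^*$. Every class occurs.

\subsection{An Example}

The singularity \eqref{family} has $x=\tau^4$,
$y=\tau^6+\sqrt\lambda\,\tau^7$ and $\kappa=1$. The weights are $(24,1)$,
so the invariant is $b_2^{24}/\kappa=\lambda^{12}$. Since
$f_\lambda(\vartheta^2x,\vartheta^3y)=\vartheta^{12}
f_{\vartheta\lambda}(x,y)$, two members of the family have the same periods
of level $4$ if and only if they are right-equivalent.

This does not hold for all singularities. The branches $y^4-x^5$ and
$y^4-x^5+x^3y^2$ are not right-equivalent, as only the first is
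quasihomogeneous. By Theorem \ref{branch} they have the same periods at
every level.

\begin{thebibliography}{99}

\bibitem{AMO} M.~Asada, M.~Matsumoto, T.~Oda, {\it Local monodromy on the
fundamental groups of algebraic curves along a degenerate stable curve},
J. Pure Appl. Algebra 103 (1995), 235--283.

\bibitem{BF} M.~Baker, X.~Faber, {\it Metric properties of the tropical
Abel--Jacobi map}, J. Algebraic Combin. 33 (2011), 349--381.

\bibitem{BD} L.~A.~Betts, N.~Dogra, {\it The local theory of unipotent
Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem{BL} C.~Birkenhake, H.~Lange, {\it Complex Abelian Varieties},
2nd ed., Springer, 2004.

\bibitem{Bo} J.-B.~Bost, {\it Fonctions de Green--Arakelov, fonctions
th\^eta et courbes de genre 2}, C. R. Acad. Sci. Paris 305 (1987),
643--646.

\bibitem{CV} L.~Caporaso, F.~Viviani, {\it Torelli theorem for graphs and
tropical curves}, Duke Math. J. 153 (2010), 129--171.

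\bibitem{CK} R.~Cheng, E.~Katz, {\it Combinatorial iterated integrals and
the harmonic volume of graphs}, arXiv:1709.01175.

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, {\it Low-dimensional lattices
VI}, Proc. Roy. Soc. London A 436 (1992), 55--68.

\bibitem{F} G.~Faltings, {\it Complements to Mordell}, in: Rational Points,
Vieweg, 1984.

\bibitem{H1} R.~Hain, {\it The geometry of the mixed Hodge structure on the
fundamental group}, in: Algebraic Geometry, Bowdoin 1985, Amer. Math. Soc.,
1987, 247--282.

\bibitem{H2} R.~Hain, {\it The de Rham homotopy theory of complex algebraic
varieties II}, K-Theory 1 (1987), 481--497.

\bibitem{H3} R.~Hain, {\it Periods of limit mixed Hodge structures},
arXiv:math/0305090.

\bibitem{H4} R.~Hain, {\it Johnson homomorphisms}, arXiv:1909.03914.

\bibitem{K} R.~H.~Kaenders, {\it New period mappings for plane curve
singularities}, arXiv:math/9802011.

\bibitem{Lab} J.~Labute, {\it On the descending central series of groups
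with a single defining relation}, J. Algebra 14 (1970), 16--23.

\bibitem{Lang} S.~Lang, {\it Integral points on curves}, Publ. Math. IH\'ES
6 (1960), 27--43.

\bibitem{NN} M.~S.~Narasimhan, M.~V.~Nori, {\it Polarisations on an abelian
variety}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 125--128.

\bibitem{PS} C.~Peters, J.~Steenbrink, {\it Mixed Hodge Structures},
Springer, 2008.

\bibitem{P} M.~Pulte, {\it The fundamental group of a Riemann surface:
mixed Hodge structures and algebraic cycles}, Duke Math. J. 57 (1988),
721--760.

\bibitem{SS} C.~Semple, M.~Steel, {\it Phylogenetics}, Oxford Univ. Press,
2003.

\bibitem{St} K.~E.~Stange, {\it Elliptic nets and elliptic curves}, Algebra
Number Theory 5 (2011), 197--229.

\bibitem{W} C.~T.~C.~Wall, {\it Singular Points of Plane Curves}, Cambridge
Univ. Press, 2004.

\end{thebibliography}

\end{document}
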